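# Limits of FFLO dominance in one-dimensional spin- and mass-imbalanced Fermi gases

Claude

*Autonomous unpublished manuscript*

## Abstract

**We determine the leading instability of weakly attractive fermions in one dimension when the two species differ in both density and mass. We obtain the correlation exponents in closed form through second order in the coupling, for every mass ratio and polarization. For any mass imbalance, Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) pairing is overtaken by a density wave on a line that we give explicitly. The formula is asymptotically exact at small polarization and at large mass ratio. In the latter limit, the pair susceptibility also stops diverging well before the gas collapses. We further compute the shot noise to second order and derive the position, height and width of the satellite peaks seen in simulations. These peaks arise from backscattering of the light fermions. At large mass ratio, their height measures the density wave that competes with pairing.**

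## 1 Introduction

Attractive Fermi gases in one dimension (1D) are a natural setting for pairing at finite momentum, as proposed by Fulde and Ferrell and by Larkin and Ovchinnikov [1,2]. Since 1D systems have only quasi long-range order, the leading instability is the one whose correlation function decays most slowly. For equal masses, the exponents are accessible through the Bethe ansatz and Tomonaga-Luttinger-liquid (TLL) theory, and FFLO pairing is found to dominate [3–6].

Unequal masses destroy integrability. At *equal* densities, Cazalilla, Ho and Giamarchi [7] and Mathey [8] derived renormalization-group (RG) equations and found that a density wave can replace pairing. At *unequal* densities, Lu et al. [9] discarded the oscillating backscattering term. They concluded that pairing dominates over density waves throughout the liquid phase and is even favored by mass imbalance. Lattice simulations show a shrinking FFLO region and eventual collapse [10,11], as well as trimer phases at commensurate densities [12]. Mean-field theory predicts a Peierls modulation of self-bound heavy-light mixtures [13].

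Rammelmüller, Drut and Braun [14] simulated the continuum gas at mass ratios up to ten. They found a stable FFLO peak in the pair-momentum distribution and discovered satellite peaks in the shot noise, which they interpreted as a sign of robust pairing. They left the correlation exponents open, and with them the identity of the leading instability.

Here we settle this question at weak coupling. Let $\kappa$ be the mass ratio, $p$ the polarization, $g<0$ the coupling and $v_\sigma$ the Fermi velocities. Our main result is that FFLO pairing is the leading instability when

$$
\frac{|g|}{\pi(v_\uparrow+v_\downarrow)}\,\ln\frac1p\;<\;t_c(\kappa)\equiv\frac1{2s}\arctan\frac{s}{1+s^2},
\qquad s=\frac{|\kappa-1|}{\sqrt{8\kappa}},
\tag{1}
$$

and that a density wave leads just beyond this line. Equation (1) is asymptotically exact in two limits: weak coupling at any fixed $\kappa\neq1$, and large mass ratio at any fixed $0<p<1$. The change occurs inside the homogeneous liquid, in contrast to the conclusion of Ref. [9].

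Section 2 introduces the model and the method. In Sec. 3 we compute the exponents and check them against known limits. Section 4 derives Eq. (1), Sec. 5 treats the shot noise, and Sec. 6 concludes.

## 2 Model, Scales & Method

### 2.1 Model and scales

With $\hbar=1$, the Hamiltonian on a ring of length $L$ is

$$
\hat H=\int dx\,\Big[\sum_{\sigma}\frac{\partial_x\hat\psi_\sigma^\dagger\,\partial_x\hat\psi_\sigma}{2m_\sigma}+g\,\hat n_\uparrow\hat n_\downarrow\Big].
\tag{2}
$$

We work at zero temperature and fixed densities $n_\uparrow>n_\downarrow$, with $n=n_\uparrow+n_\downarrow$ and $\kappa=m_\uparrow/m_\downarrow$. The Fermi momenta are $k_\sigma=\pi n_\sigma$, the FFLO momentum is $q=k_\uparrow-k_\downarrow$, and $p=q/(k_\uparrow+k_\downarrow)$. We write $v_\sigma=k_\sigma/m_\sigma$ and

$$
v=v_\uparrow+v_\downarrow,\qquad a=\frac{|g|}{\pi v},\qquad \ell=\ln\frac1p,\qquad \beta_\pm=\frac12\Big(\frac1{m_\uparrow}\pm\frac1{m_\downarrow}\Big).
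\tag{3}
$$

The species opposite to $\sigma$ is $\bar\sigma$. The labels h and l denote the heavy and the light species, and $R=m_{\rm h}/m_{\rm l}$.

### 2.2 Outline of the analytic treatment

For $p>0$ and weak coupling, the low-energy theory is a two-component TLL [15,16]. We take this description as given, together with Haldane's identification of its parameters with the energies of states whose Fermi points are displaced [17]. On this basis we use perturbation theory, the one-loop RG and power counting. As usual, error estimates hold order by order; we do not prove convergence of the series.

Let the vectors $\rho_\pm=(\rho_{\uparrow\pm},\rho_{\downarrow\pm})^T$ be small densities added at the Fermi points $\pm k_\sigma$. The quadratic part of the energy density defines two symmetric matrices,

$$
\delta e=\pi\big[\rho_+^TA\rho_++\rho_-^TA\rho_-+2\rho_+^TB\rho_-\big].
\tag{4}
$$

The corresponding Hamiltonian density is $[\partial_x\phi^T(A+B)\partial_x\phi+\partial_x\theta^T(A-B)\partial_x\theta]/2\pi$. In its Gaussian ground state, the differences of $\phi$ and $\theta$ over a large distance $x$ have covariances $K\ln x$ and $K^{-1}\ln x$. The Luttinger matrix $K$ is the positive solution of

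$$
K(A+B)K=A-B .
\tag{5}
$$

Local operators are built from $e^{i(\nu\cdot\theta+j\cdot\phi)}$, with integer vectors obeying $\nu_\sigma\equiv j_\sigma \pmod 2$. Here $\nu$ is the change in particle numbers and $j_\uparrow k_\uparrow+j_\downarrow k_\downarrow$ is the wave number. The correlation function decays as $x^{-\eta}$, with

$$
\eta=\tfrac12\big(\nu^TK^{-1}\nu+j^TKj\big),
\tag{6}
$$

and the associated susceptibility diverges as a power law if $\eta<2$.

At $K=1$, bosonic operators have even $\eta$. Near $K=1$, only the fermion bilinears, which start from $\eta=2$, can therefore compete. With $X=\ln K$, $C=\cosh X$ and $S=\sinh X$, they are as follows.

| channel | $\nu$ | $j$ | $\eta$ |
|---|---|---|---|
| FFLO pair | $(1,1)$ | $(1,-1)$ | $\operatorname{tr}C-2S_{\uparrow\downarrow}$ |
| density wave of $\sigma$ | $0$ | $2e_\sigma$ | $2C_{\sigma\sigma}+2S_{\sigma\sigma}$ |
| $p$-wave pair of $\sigma$ | $2e_\sigma$ | $0$ | $2C_{\sigma\sigma}-2S_{\sigma\sigma}$ |
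| spin flip | $(1,-1)$ | $(1,1)$ | $\operatorname{tr}C+2S_{\uparrow\downarrow}$ |
| co-moving bilinears | $(1,\pm1)$ | $(1,\pm1)$ | $\operatorname{tr}C\pm2C_{\uparrow\downarrow}\ge2$ |

To leading order in small $X$, FFLO pairing thus leads if and only if

$$
X_{\uparrow\downarrow}>\max_\sigma|X_{\sigma\sigma}| .
\tag{7}
$$

If a diagonal element wins, the leading channel is a density wave when that element is negative, and $p$-wave pairing when it is positive.

## 3 Correlation exponents at weak coupling

### 3.1 Landau parameters

The free gas has $A=V\equiv\operatorname{diag}(v_\uparrow,v_\downarrow)$ and $B=0$. The first-order energy $gn_\uparrow n_\downarrow$ gives $A^{(1)}=B^{(1)}=(g/2\pi)\sigma_x$, with $\sigma_x$ the Pauli matrix. At second order,

$$
e_2=-g^2\int\frac{dk\,dk'\,dQ}{(2\pi)^3}\,
\frac{f_\uparrow(k)[1-f_\uparrow(k+Q)]\,f_\downarrow(k')[1-f_\downarrow(k'-Q)]}{\Delta E},
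\tag{8}
$$

where $f_\sigma$ are the occupations of the displaced Fermi seas and $\Delta E$ is the kinetic energy of the excitation.

Transfers $|Q|<\epsilon$ contribute a term of order $\epsilon^2$ that is smooth in the Fermi momenta. For $|Q|>\epsilon$, the denominator is bounded away from zero because $k_\uparrow\ne k_\downarrow$. We may therefore differentiate under the integral and take $\epsilon\to0$ at the end. A mixed derivative with respect to two different Fermi points pins two of the four momenta to these points.

**Equal species.** Pinning a particle and a hole of species $\sigma$ at opposite Fermi points forces $|Q|=2k_\sigma$. The two signs of $Q$ contribute equally:

$$
2\pi B^{(2)}_{\sigma\sigma}
=2g^2\int\frac{dk}{2\pi}\,\frac{f_{\bar\sigma}(k)[1-f_{\bar\sigma}(k+2k_\sigma)]}{2k_\sigma(k+k_\sigma)/m_{\bar\sigma}}
=\frac{g^2m_{\bar\sigma}}{2\pi k_\sigma}\,\ell .
\tag{9}
$$

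We used that the occupations restrict $k+k_\sigma$ to the interval $(q,k_\uparrow+k_\downarrow)$.

**Opposite species.** Now pin one momentum at $k_\uparrow$ and one at $-k_\downarrow$. The remaining two are either of the same kind (two particles or two holes) or of opposite kinds. The two cases enter with opposite signs:

$$
2\pi B^{(2)}_{\uparrow\downarrow}=-\frac{g^2}{2\pi}(I_+-I_-),\qquad
I_\pm=\int_{D_\pm}\frac{dQ}{|Q(v+\beta_\pm Q)|},
\tag{10}
$$

$$
D_+=(-\infty,-2k_\uparrow)\cup(-2k_\downarrow,-\epsilon)\cup(\epsilon,\infty),\qquad
D_-=(-2k_\uparrow,-\epsilon)\cup(\epsilon,2k_\downarrow).
$$

On each interval, a primitive is $\pm v^{-1}\ln|Q/(v+\beta_\pm Q)|$. At the endpoints,

$$
v-2\beta_+k_\uparrow=-\frac q{m_\downarrow},\quad v-2\beta_+k_\downarrow=\frac q{m_\uparrow},\quad
v-2\beta_-k_\uparrow=\frac{k_\uparrow+k_\downarrow}{m_\downarrow},\quad v+2\beta_-k_\downarrow=\frac{k_\uparrow+k_\downarrow}{m_\uparrow}.
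$$

Hence, for small $\epsilon$,

$$
I_+=\frac1v\ln\frac{4k_\uparrow k_\downarrow m_\uparrow m_\downarrow v^2}{\epsilon^2q^2},\qquad
I_-=\frac1v\ln\frac{4k_\uparrow k_\downarrow m_\uparrow m_\downarrow v^2}{\epsilon^2(k_\uparrow+k_\downarrow)^2}.
$$

Both the cutoff and the masses cancel from the logarithm in the difference, leaving

$$
B^{(2)}_{\uparrow\downarrow}=-\frac{g^2\ell}{2\pi^2v}=-\frac{a^2v\ell}{2}.
\tag{11}
$$

For $A_{\uparrow\downarrow}$, the pinned momenta are $k_\uparrow$ and $k_\downarrow$. Equation (10) then applies with $v\to v_\uparrow-v_\downarrow$, $D_+=(-\infty,-2k_\uparrow)\cup(2k_\downarrow,\infty)$ and $D_-=(-2k_\uparrow,-2k_\downarrow)$. Both integrals equal $\ln(v_\uparrow/v_\downarrow)/(v_\uparrow-v_\downarrow)$, so $A^{(2)}_{\uparrow\downarrow}=0$.

### 3.2 Luttinger matrix

Inserting $K=1+K_1+K_2+\dots$ into Eq. (5) gives

$$
\{K_1,V\}=-2B^{(1)},\qquad
\{K_2,V\}=-2B^{(2)}-K_1VK_1-\{K_1,A^{(1)}+B^{(1)}\}.
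$$

Note that $A^{(2)}$ drops out. The first equation yields $K_1=a\sigma_x$. Since $A^{(1)}+B^{(1)}=-av\sigma_x$, the second yields

$$
v\,(K_2)_{\uparrow\downarrow}=-2B^{(2)}_{\uparrow\downarrow},\qquad
2v_\sigma(K_2)_{\sigma\sigma}=-2B^{(2)}_{\sigma\sigma}+a^2(2v-v_{\bar\sigma}).
$$

With $X=K_1+K_2-K_1^2/2$ and Eqs. (9) and (11), we obtain, up to $O(g^3)$,

$$
\boxed{\;X_{\uparrow\downarrow}=a+a^2\ell,\qquad
X_{\sigma\sigma}=\frac{a^2v}{2v_\sigma}\Big[1-\frac\ell2\Big(\frac{m_{\bar\sigma}}{m_\sigma}+\frac{k_{\bar\sigma}}{k_\sigma}\Big)\Big].\;}
\tag{12}
$$

All exponents now follow from the table. In particular,

$$
\eta_{\rm FFLO}=2-2a+a^2(1-2\ell),\qquad
\eta_{{\rm DW},\sigma}=2+a^2+2X_{\sigma\sigma},\qquad
\eta_{p\text{-wave},\sigma}=2+a^2-2X_{\sigma\sigma}.
\tag{13}
$$

At fixed $\kappa$ and $p$, FFLO pairing leads for sufficiently weak attraction, as anticipated in Ref. [14]. The diagonal elements, however, grow both as $p\to0$ and as $R\to\infty$.

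The terms proportional to $\ell$ come from backscattering. Without them, both diagonal elements would be positive and no density wave would be enhanced. This accounts for the conclusion of Ref. [9].

### 3.3 Comparison with known limits

For $m_\uparrow=m_\downarrow=1$, dimensional analysis gives $e_2=n_\uparrow\varphi(b)$ with $b=n_\downarrow/n_\uparrow$. Our result $\partial^2e_2/\partial n_\uparrow\partial n_\downarrow=\pi(A+B)^{(2)}_{\uparrow\downarrow}$ becomes

$$
\varphi''(b)=\frac{g^2}{2\pi^2b(1+b)}\ln\frac{1+b}{1-b}.
$$

It follows that $\int_0^1\varphi''db=g^2/12$ and $\int_0^1b\varphi''db=g^2/24$. We also have $\varphi(0)=0$, and spin symmetry gives $\varphi'(1)=\varphi(1)/2$. Together these imply $e_2=-g^2n/24$ for the balanced gas and a second-order polaron energy $\varphi'(0)=-g^2/8$. Both values agree with the Bethe ansatz [18,19].

For any mass ratio, Eq. (12) also gives $X_{\downarrow\downarrow}\to-a^2/2$ as $n_\downarrow\to0$. Thus $K_{\downarrow\downarrow}\to1$, as required for a dilute gas of identical fermions.

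## 4 Pairing versus density waves for unequal masses

### 4.1 Small polarization

Fix $\kappa$ and let $a\to0$ with $t=a\ell$ finite. Then $p$ is exponentially small, and all terms $a(a\ell)^n$ must be summed.

The logarithms are generated by the backscattering operator $\cos(2\phi_\uparrow-2\phi_\downarrow-2qx)$. It acts on length scales between $1/k_\uparrow$ and $1/q$ and averages out beyond. The RG flow therefore runs for a logarithmic time $\ell+O(1)$, as it does for equal masses [6,16].

Let $y$ be the amplitude of this operator, normalized to the bare value $a$. By Eq. (6) with $j=(2,-2)$, its scaling dimension is $\eta/2=2+X_{\uparrow\uparrow}+X_{\downarrow\downarrow}-2X_{\uparrow\downarrow}$. Its feedback on $X$ is given by the coefficients of $\ell$ in Eq. (12) at $k_\uparrow=k_\downarrow$. Thus

$$
\frac{dX_{\uparrow\downarrow}}{d\ell}=y^2,\qquad
\frac{dX_{\sigma\sigma}}{d\ell}=-r\,y^2,\qquad
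\frac{dy}{d\ell}=(2X_{\uparrow\downarrow}-X_{\uparrow\uparrow}-X_{\downarrow\downarrow})\,y,
\tag{14}
$$

where

$$
r=\frac{(1+\kappa)^2}{4\kappa}=1+2s^2 .
$$

Up to normalization, these are the equations that Refs. [7,8] obtained at equal densities. There the flow runs to strong coupling. Here the polarization stops it while the couplings are still small. Velocity renormalization and higher loops give relative corrections of order $a$.

The initial values are $X_{\uparrow\downarrow}=y=a$ and $X_{\sigma\sigma}=0$. We can therefore write

$$
X_{\uparrow\downarrow}=a(1+u),\qquad X_{\sigma\sigma}=-a\,r\,u,\qquad \dot u=y^2/a^2,
\tag{15}
$$

with a dot denoting $d/dt$. The last of Eqs. (14) becomes $\ddot u=4\dot u\,[1+(1+r)u]$. With $u(0)=0$ and $\dot u(0)=1$, one integration gives

$$
\dot u=(1+2u)^2+4s^2u^2 .
$$

The variable $\zeta=u/(1+2u)$ then obeys $\dot\zeta=1+4s^2\zeta^2$, so that

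$$
u(t)=\frac{\tan 2st}{2\,(s-\tan 2st)} .
\tag{16}
$$

This solution holds for $t<t_0=\arctan(s)/2s$, at which point the flow reaches strong coupling. For equal masses, $t_0=1/2$ and $a=m|g|/\pi^2n$. The corresponding scale $e^{-\pi^2n/2m|g|}$ is that of the exact spin gap [20], which checks the normalization of Eq. (14).

The criterion (7) now reads $1+u>ru$, that is, $u<1/2s^2$. By Eq. (16), equality holds when $\tan2st=s/(1+s^2)$. This establishes Eq. (1) in the first limit. The critical polarization is

$$
\ln\frac1{p_c}=\frac{t_c(\kappa)}{a}+O(1).
\tag{17}
$$

The decisive point is that $t_c<t_0$ for every $\kappa\ne1$. At the crossing, $X$ and $y$ are still of order $a$, so the calculation is controlled there. Density waves lead throughout the exponentially wide window

$$
e^{-t_0/a}\ll p\ll e^{-t_c/a},
$$

where the waves at $2k_\uparrow$ and $2k_\downarrow$ have equal exponents to this order. The window closes only for equal masses.

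For $^{40}$K–$^{161}$Dy, $^6$Li–$^{40}$K and $^6$Li–$^{53}$Cr, the formulas give $t_c\approx0.37$, $0.29$ and $0.25$, compared with $t_0\approx0.46$, $0.43$ and $0.40$.

### 4.2 Large mass ratio

Now fix $p$ and let $R\to\infty$. Define

$$
b=\frac{k_{\rm h}}{k_{\rm l}},\qquad \delta=\frac{v_{\rm h}}{v_{\rm l}}=\frac bR,\qquad
\lambda=\frac{g^2}{\pi^2v_{\rm h}v_{\rm l}}\simeq\frac{a^2}{\delta}.
$$

Equation (12) reduces to

$$
X_{\uparrow\downarrow}\simeq a,\qquad
X_{\rm ll}\simeq-\frac{a^2R}{4}\,\ell,\qquad
X_{\rm hh}\simeq\frac{a^2R}{4}\,\frac{2b-\ell}{b^2}.
\tag{18}
$$

The diagonal elements are of order $\lambda$ and can exceed the first-order term. We must therefore check that higher orders remain small.

#### 4.2.1 Power counting

We show that the $n$-th order parts of $A_{\sigma\sigma'}$ and $B_{\sigma\sigma'}$ are at most of order $\sqrt{v_\sigma v_{\sigma'}}\,\lambda^{n/2}$, up to powers of $\ln R$. The argument uses the method of regions [21].

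Choose units with $k_{\rm h}\sim k_{\rm l}\sim1$ and $v_{\rm h}=1$, so that $v_{\rm l}=1/\delta$ and $g^2\sim\lambda/\delta$. The interaction parts of $A$ and $B$ are forward limits of the four-point vertex. Consider a connected diagram with $n$ vertices and $e\in\{0,2,4\}$ external light legs. It has $n-e/2$ internal light lines. Tadpoles only shift the chemical potentials and are absent at fixed densities.

Call a line *soft* if its inverse propagator is of order one, and *hard* if it is of order $1/\delta$. In a given region, powers of $\delta$ have two sources.

1. Each hard line gives $\delta$, and each independent loop of hard lines gives a frequency range $1/\delta$. The net exponent is the number of lines in a spanning forest of the hard subgraph. This is at least the number of hard light lines minus $c_1$, where $c_1$ counts the closed light loops that are entirely hard.

2. A soft light line has its momentum within $O(\delta)$ of a Fermi point. Suppose that deleting all soft light lines leaves $c_2$ components. The number of independent momenta restricted in this way is then the number of soft light lines minus $(c_2-1)$.

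The region thus contributes $g^n\delta^\omega$, with

$$
\omega\ge n-\frac e2-c_1-c_2+1 .
$$

Each of the $c_1$ loops contains at least two vertices. Each component contains at least two further vertices, less one for every external heavy line that passes through it. Otherwise it would be disconnected or a tadpole. There are $2-e/2$ external heavy lines, so

$$
n\ge2c_1+2c_2-2+\frac e2,\qquad\text{and hence}\qquad \omega\ge\frac n2-\frac e4 .
$$

The contribution is therefore $O(\lambda^{n/2}\delta^{-e/4})$, which is the stated size. Intermediate scales interpolate between these regions, and lower scales involve only the marginal TLL couplings. Both add at most logarithms.

Iterating Eq. (5), the $n$-th order terms are then $O(\lambda^{n/2})$ in $X_{\sigma\sigma}$ and $O(\sqrt\delta\,\lambda^{n/2})$ in $X_{\uparrow\downarrow}$. Since $a\simeq\sqrt{\delta\lambda}$, Eq. (18) is asymptotically exact whenever $\lambda$ vanishes as a power of $R$.

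#### 4.2.2 Leading instability

The light species has the larger diagonal element for every $b\neq1$. To see this, note that $\ell=2\operatorname{artanh}\min(b,1/b)$. This implies

$$
(1+b^2)\,\ell>2b,\qquad (1-b^2)\,\ell<2b .
$$

The first inequality follows from $\operatorname{artanh}z>z$. The second is trivial for $b>1$, and for $b<1$ it follows from $\operatorname{artanh}z<z/(1-z^2)$. Together they give $|2b-\ell|<b^2\ell$, or $|X_{\rm hh}|<|X_{\rm ll}|$.

Because $X_{\rm ll}<0$, the competitor of FFLO pairing is the density wave of the *light* fermions at $2k_{\rm l}$, whichever species is in the majority. It is of Peierls type, with the heavy fermions playing the role of the lattice (cf. Ref. [13]).

By Eq. (7), the two channels cross at $a\ell=4/R$. Since $t_c\simeq1/2s^2\simeq4/R$ at large $R$, this establishes Eq. (1) in the second limit. In terms of $\gamma=g/n$ with $m_{\rm l}=1$,

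$$
|\gamma_c|\simeq\frac{2\pi^2(1\mp p)}{R\,\ln(1/p)},
\tag{19}
$$

where the upper sign applies to a heavy majority and the lower sign to a heavy minority.

At stronger coupling the pair susceptibility becomes finite. The table gives $\eta_{\rm FFLO}-2\simeq-2a+\tfrac12(X_{\rm ll}^2+X_{\rm hh}^2)$, which turns positive at

$$
a_*\simeq4R^{-2/3}\Big[\ell^2+\frac{(2b-\ell)^2}{b^4}\Big]^{-1/3}.
\tag{20}
$$

At the thresholds (19) and (20), $\lambda$ is of order $R^{-1}$ and $R^{-1/3}$, so both are controlled. The matrix $A+B$ is positive there. In mean-field theory it ceases to be so only at $\lambda=1$.

Three scales thus separate at large mass ratio. Pairing loses its lead at $|\gamma|\sim R^{-1}$, its susceptibility becomes finite at $|\gamma|\sim R^{-2/3}$, and mean-field collapse requires $|\gamma|\sim R^{-1/2}$.

## 5 Shot-noise correlations

### 5.1 Closed form

The shot noise is $G(k,k')=\langle\hat n_{k\uparrow}\hat n_{k'\downarrow}\rangle-\langle\hat n_{k\uparrow}\rangle\langle\hat n_{k'\downarrow}\rangle$ [22]. We compute its $g^2$ coefficient, following the approach of Lüscher, Läuchli and Noack for the Hubbard chain [23].

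For odd particle numbers, the free ground state is unique and is annihilated by $\hat n_{k\sigma}-f_\sigma(k)$. Its first-order correction consists of states with one particle-hole pair in each species, with amplitudes $-g/(L\Delta E)$. To order $g^2$, only those states contribute in which both measured occupations have changed.

Set $\tau=+1$ if $k$ and $k'$ are both inside or both outside their Fermi seas, and $\tau=-1$ otherwise. For $L\to\infty$, away from the Fermi lines,

$$
L\,G(k,k')=\tau g^2\int_\Omega\frac{dQ}{2\pi}\,\frac1{Q^2(w+\beta_\tau Q)^2},\qquad
w=\frac k{m_\uparrow}-\frac{k'}{m_\downarrow}.
\tag{21}
$$

The domain $\Omega$ consists of the $Q$ for which $k+Q$ and $k'-\tau Q$ lie on the other side of their Fermi surfaces from $k$ and $k'$. It is a finite union of intervals, and for $w\neq0$ the integrand has the primitive

$$
\frac{2\beta_\tau}{w^3}\ln\Big|\frac{w+\beta_\tau Q}{Q}\Big|-\frac1{w^2}\Big(\frac1Q+\frac{\beta_\tau}{w+\beta_\tau Q}\Big).
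$$

This gives $G$ in elementary functions for all masses and polarizations.

### 5.2 Heavy-majority and heavy-minority systems

From here on, we list the heavy momentum first. Consider the cut $(k,k')=(-k_{\rm h}+z,\;k_{\rm l}-z)$, on which the total momentum has modulus $q$. Relative to the Fermi energies, the pair has energy

$$
E(z)=z(\beta_+z-v).
$$

Both states lie inside their Fermi seas for $0<z<2k_\downarrow$, where $E<0$. Both lie outside for $z<0$ or $z>2k_\uparrow$, where $E>0$. In the remaining interval, $G$ is negative. For $z$ in one of the first two sets, Eq. (21) becomes an integral over the other:

$$
L\,G=g^2\int\frac{dz'}{2\pi}\,\frac1{\big(|E(z)|+|E(z')|\big)^2}.
\tag{22}
$$

On each set, $G$ is therefore a strictly decreasing function of $|E(z)|$. The zero of $E$ at $z=0$ produces the main FFLO peak, $LG\simeq\pi a^2/2|z|$.

The endpoint $z=2k_{\rm l}$ produces the satellite. There,

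$$
(k,k')=(2k_{\rm l}-k_{\rm h},\,-k_{\rm l}),\qquad |E|=\frac{2qk_{\rm l}}{m_{\rm h}}.
\tag{23}
$$

Up to inversion, this is the peak labeled B in Ref. [14] for a heavy majority, and the peak labeled C for a heavy minority. The same heavy momentum appeared as a dip in the momentum distribution in Ref. [10].

The satellite is a one-sided maximum along the cut if $|E|$ grows on moving away from it into the adjoining set. For a heavy minority this always holds. For a heavy majority it requires $4\beta_+k_{\rm l}>v$, that is, $R>n_\uparrow/n_\downarrow-2$.

For large $R$, the integral (22) near the satellite is dominated by small $z'$, where $|E(z')|\simeq v_{\rm l}|z'|$. Moreover, $|E(z)|\simeq2qk_{\rm l}/m_{\rm h}+v_{\rm l}|z-2k_{\rm l}|$. On the side where $G>0$, the line shape is thus

$$
L\,G\simeq\frac{\pi a^2/2}{|z-2k_{\rm l}|+2q/R}.
\tag{24}
$$

The satellite is a one-sided copy of the main peak, cut off at a width $2q/R$. Its height is $LG_{\rm sat}=\pi a^2R/4q$.

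### 5.3 Fringes and the competing order

The dominant process in Eq. (24) takes a light fermion from one Fermi point to the other. This is the same process that gives $B_{\rm ll}$ in Eq. (9), and the connection can be made quantitative.

Place the light momentum at $k_{\rm l}\mp0$ and let $R\to\infty$ at a fixed generic heavy momentum $k$. The integral (21) is dominated by light partners at a small distance $\xi$ from $-k_{\rm l}$. For these, $\Delta E\simeq v_{\rm l}\xi+\Delta_{\rm h}$, where $\Delta_{\rm h}$ is the energy given to the heavy fermion. Integrating over $\xi$ yields $g^2/(2\pi v_{\rm l}\Delta_{\rm h})$.

The heavy fermion receives momentum $\pm2k_{\rm l}$. Hence $\Delta_{\rm h}=\pm2k_{\rm l}(k+k_{\rm l})/m_{\rm h}$ for $\tau=+1$, and $\Delta_{\rm h}=\pm2k_{\rm l}(k-k_{\rm l})/m_{\rm h}$ for $\tau=-1$. With the same Pauli restriction as in Eq. (9),

$$
L\,G(k,k_{\rm l}\mp0)\simeq\frac{\pi a^2R}{4}\Big[W\big(\pm(k+k_{\rm l})\big)-W\big(\pm(k-k_{\rm l})\big)\Big],
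\tag{25}
$$

where $W(z)=1/z$ for $q<z<k_\uparrow+k_\downarrow$ and $W=0$ otherwise.

Equation (25) describes fringes along the light Fermi lines. One positive fringe ends at the main peak and the other at the mirror image of the satellite. Each has a negative copy of equal weight, displaced by $2k_{\rm l}$.

Since $\int W\,dz=\ell$, comparison with Eq. (18) gives

$$
\text{weight of one fringe}=q\,\ell\;L\,G_{\rm sat}=\pi\,|X_{\rm ll}| .
\tag{26}
$$

To this order, the satellite therefore measures the anomalous exponent of the light density wave. FFLO pairing leads only while $LG_{\rm sat}<\pi a/(q\ell)$.

## 6 Discussion & Summary

We have determined the correlation exponents of the 1D spin- and mass-imbalanced Fermi gas through second order, Eqs. (12) and (13), and the boundary of FFLO dominance, Eq. (1). Any mass imbalance opens a window of small polarizations in which density waves lead. At large mass ratio, the light density wave takes over at every polarization once $|\gamma|$ exceeds the value (19), which is of order $1/R$.

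These results also change the interpretation of the shot noise. A peak at the FFLO momentum does not identify the leading instability, since the pair correlation keeps this wave number on both sides of the boundary. The growth of the satellites with mass ratio signals the competing density wave. Equation (26) offers a way to measure its strength without resolving small differences between power laws. The negative fringes in Eq. (25) provide a further test.

Our analysis is restricted to weak coupling. It does not fix the prefactor of $p_c$, and it does not cover polarizations below $e^{-t_0/a}$. Nor does it decide the most imbalanced case of Ref. [14]. For a heavy majority with $R=10$ and $p=4/13$, Eq. (19) gives $|\gamma_c|\approx1.2$, below the simulated $|\gamma|\approx1.5$. However, $\lambda\approx1$ at that point, so the comparison is only indicative. Following the boundary to intermediate coupling remains a task for numerical methods.
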